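\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cx}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sG}{\mathcal G}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[Galois groups of hyperk\"ahler orbits]{Toda varieties and the Galois groups of hyperk\"ahler metrics on adjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C26; 12F10; 14H70; 37J35}

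\begin{abstract}
We prove that Kronheimer's hyperk\"ahler metrics on regular adjoint orbits have no closed formula once the rank is at least three. For $SL(k,\cx)$, $k\geq4$, any formula has to solve an algebraic equation of degree at least $(k-1)!/2$.
\end{abstract}

\maketitle
\thispagestyle{empty}

The hyperk\"ahler metrics on complex adjoint orbits, due to Kronheimer \cite{Kr1,Kr2}, Biquard \cite{Biq1} and Kovalev \cite{Kov}, are defined by solving Nahm's equations. Biquard \cite{Biq2} showed that they are algebraic, and the problem of describing them explicitly is posed in \cite{Bie1}. Closed formulae on the orbit are known in special cases. Biquard and Gauduchon \cite{BG} treated the orbits of Hermitian symmetric type, and Kobak and Swann \cite{KS1,KS2} a number of small nilpotent orbits, including the regular one of $SL(3,\cx)$. These formulae need only radicals, logarithms and eigenvalues of matrices. For general regular orbits, Santa-Cruz \cite{SC} described the twistor lines, and Bielawski \cite{Bie2} expressed a K\"ahler potential for $SL(k,\cx)$ through the theta function of a reducible spectral curve. The latter formula lives on a Jacobian. To obtain a function on the orbit, one still has to invert an algebraic map.

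We show that this last step cannot be done in closed form. The coefficients of the metric generate a finite extension of the field of rational functions of a point of the orbit and its conjugate, so the metric has a Galois group. For a simple Lie algebra of rank at least three or of type $G_2$, this group is not solvable, for every one of Kronheimer's metrics on a regular semisimple or regular nilpotent orbit (Theorem \ref{main}). For $SL(k,\cx)$, $k\geq4$, it has as a subquotient the alternating group on
\[
n_k=\begin{cases}(k-1)!&\text{if $k$ is even},\\ (k-1)!/2&\text{if $k$ is odd}\end{cases}
\]
letters. Hence neither the metric nor a K\"ahler potential can be expressed by radicals, exponentials, integrals and roots of polynomials of degree less than $n_k$ (Corollary \ref{noformula}). This rules out formulae in terms of eigenvalues of $k\times k$ matrices. The result extends to every semisimple or nilpotent orbit of $SL(k,\cx)$ whose minimal polynomial has degree at least four (Corollary \ref{other}), and it also holds for an open set of metrics for $SL(3,\cx)$. We obtain lower bounds only: we do not determine the whole Galois group, and the case of $\mathfrak{so}(5,\cx)$ remains open.

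The proof compares every one of these metrics with a single covering, the nilpotent fibre of the Toda lattice. By Kim's theorem \cite{Kim}, this fibre is the spectrum of the quantum cohomology of the Langlands dual flag manifold. Most of the work goes into its monodromy (Theorem \ref{toeplitz}). The reduction of Nahm's equations to the Toda lattice is classical \cite{Ward}, and the parametrisation of the nilpotent fibre is due to Kostant \cite{Ko3} (see \cite{Rie} for its Toeplitz form). Computing Galois groups by degeneration follows Harris \cite{Har} and Vakil \cite{Vak}. The passage from Galois groups to quadratures belongs to the theory described in \cite{Kho}.

\tableofcontents

\section{The Galois group of a hyperk\"ahler orbit}

\subsection{Coverings}
Let $X\to B$ be a dominant, generically finite map of irreducible complex varieties. We write $\Gal(X/B)$ for the Galois group of the normal closure of $\cx(X)/\cx(B)$. It is the monodromy group of the generic fibre. A group {\em involves} $H$ if $H$ is a quotient of one of its subgroups.

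\begin{lemma}\label{restrict}
Suppose that $B$ is smooth. Let $V\subset X$ be an irreducible subvariety containing a point which is isolated in its fibre of $X\to B$, and let $B_V$ be the closure of its image. Then $\Gal(X/B)$ involves $\Gal(V/B_V)$.
\end{lemma}
\begin{proof}
Normalise $B$ in the normal closure of $\cx(X)$. By Zariski's main theorem, this normalisation has a point over the generic point of $B_V$ whose residue field contains $\cx(V)$. The residue field is Galois over $\cx(B_V)$, and the decomposition group maps onto its Galois group.
\end{proof}

\subsection{Kronheimer's metrics}
Let $G$ be a compact simple Lie group of rank $r$, and $\g$ its complexified Lie algebra. Let $\chi=(\chi_1,\dots,\chi_r)$ be basic invariant polynomials on $\g$, of degrees $d_j$. The fibres of $\chi$ are irreducible, and the gradients of the $\chi_j$ at a regular element form a basis of its centraliser \cite{Ko1}.

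To a triple $T=(T_1,T_2,T_3)$ in the Lie algebra of $G$ we attach
\[
A(\zeta)=A_0+A_1\zeta+A_2\zeta^2=(T_2+iT_3)+2iT_1\zeta+(T_2-iT_3)\zeta^2 ,
\]
and we identify $T$ with $A\in\g^3$. The collection of polynomials $\Phi(A)=\chi(A(\zeta))$ is constant along solutions of Nahm's equations $\dot T_1+[T_2,T_3]=0$ (and cyclically). Fix a principal $\mathfrak{su}(2)$-triple $\sigma$, normalised so that $\sigma/t$ is a solution.

From now on $\tau$ is either a {\em regular triple}, that is, a commuting triple whose centraliser is a maximal torus, or $\tau=0$. Let $M_\tau$ be the set of initial values of solutions on $[0,\infty)$ which converge to a conjugate of $\tau$. For $\tau=0$ we require them to be asymptotic to a conjugate of $\sigma/t$. We put $c_\tau=\Phi(\tau)$, so that $M_\tau\subset\Phi^{-1}(c_\tau)$. We use the following facts.
\begin{itemize}
\item[(K1)] $M_\tau$ is a connected real-analytic hyperk\"ahler manifold, and $T$ is the moment map for the action of $G$ \cite{Kr1,Kr2}.
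\item[(K2)] In the complex structure $I_1$, the map $A_0$ identifies a dense open subset of $M_\tau$ with the regular orbit $O$ on which $\chi=\chi(\tau_2+i\tau_3)$ \cite{Kr1,Kr2,Biq1}.
\item[(K3)] There is a solution $T(t)$, $t>0$, with $T(t)\in M_\tau$ for all $t$ and $tT(t)\to\sigma$ as $t\to0$. For regular $\tau$ this is proved in \cite{AB}. For $\tau=0$ it is $\sigma/t$.
\end{itemize}

Let $X_\tau$ be the Zariski closure of $M_\tau$ in $\g^3$. It is irreducible by (K1). For a value $c$ of $\Phi$, let
\[
B_c=\{(A_0,A_2);\ \chi(A_0)=c(0),\ \chi(A_2)=c(\infty)\},
\]
where $c_j(\infty)$ is the coefficient of $\zeta^{2d_j}$ in $c_j$. Up to sign, $A_2$ is the conjugate of $A_0$ on $M_\tau$. So, by (K2), $X_\tau$ dominates $B_{c_\tau}$, and $\cx(B_{c_\tau})$ is the field of rational functions of a point of $O$ and its conjugate.

\subsection{A neighbourhood of the principal triple}
Let $\Psi$ send $A$ to $(A_0,A_2,\Phi(A))$. Its target is the space of triples $(A_0,A_2,c)$ with $(A_0,A_2)\in B_c$. The end coefficients of $c$ are determined by $A_0$ and $A_2$, and there are $\sum(2d_j-1)=\dim\g$ others. The target is therefore an affine space of dimension $3\dim\g$. Its projection to $c$ is a submersion wherever $A_0$ and $A_2$ are regular.

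\begin{lemma}
$\Psi$ is a local biholomorphism at $\sigma$.
\end{lemma}
\begin{proof}
A vector in the kernel of $d\Psi$ has the form $v\zeta$, where $v\in\g$ is orthogonal to the centraliser of $A(\zeta)$ for every $\zeta$. At $\sigma$, the elements $A(\zeta)$ run through the nilpotent directions of a principal $\mathfrak{sl}(2)$. Their centralisers span an $\mathfrak{sl}(2)$-submodule of $\g$ containing all highest weight vectors, so they span $\g$. Thus $v=0$.
\end{proof}

Fix a neighbourhood $N$ of $\sigma$ on which $\Psi$ is a local biholomorphism, $A_0$ and $A_2$ are regular, and $\Phi$ is the projection of a product of two balls. For $c\in\Phi(N)$, exactly one irreducible component $X(c)$ of $\Phi^{-1}(c)$ meets $N$. The map $X(c)\to B_c$ is dominant and generically finite.

\begin{proposition}\label{component}
If $c_{t\tau}\in\Phi(N)$ for all $t\in(0,\epsilon]$, then $\epsilon X_\tau=X(c_{\epsilon\tau})$.
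\end{proposition}
\begin{proof}
By (K3), $tX_\tau$ meets $N$ for small $t$, and so it is contained in $X(c_{t\tau})$. The two are equal, since both dominate $B_{c_{t\tau}}$. For $t\in(0,\epsilon]$, the varieties $t^{-1}X(c_{t\tau})$ are components of the fixed variety $\Phi^{-1}(c_\tau)$, and they pass through a continuous path of its smooth points. Hence they all coincide.
\end{proof}

In particular, $\cx(X_\tau)$ is a finite extension of $\cx(B_{c_\tau})$, generated by the entries of $T_1$.

\begin{definition}
The {\em Galois group of the metric} is $\Gamma(\tau)=\Gal(X_\tau/B_{c_\tau})$.
\end{definition}

The next statement justifies the name.

\begin{proposition}\label{field}
In any algebraic coordinates on $O$, the coefficients of the metric generate $\cx(X_\tau)$ over $\cx(B_{c_\tau})$.
\end{proposition}
\begin{proof}
Let $\omega_1$ be the K\"ahler form of $I_1$. On fundamental vector fields we have $\omega_1(\hat\xi,\hat\eta)=\pm\langle T_1,[\xi,\eta]\rangle$, and $[\g,\g]=\g$. So $T_1$ is rational in the coefficients. Conversely, $\omega_1(\hat\xi,\cdot)=\pm d\langle T_1,\xi\rangle$, and the $(1,0)$-parts of the $\hat\xi$ span the holomorphic tangent space of $O$. So the coefficients are rational in the derivatives of $T_1$, which lie in $\cx(X_\tau)$.
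\end{proof}

\begin{remark}
The coefficient of $\zeta^m$ in $\chi_j(A(\zeta))$ has degree at most $\min(m,2d_j-m)$ in $A_1$. By B\'ezout's theorem, the extension has degree at most $\prod_j d_j!\,(d_j-1)!$.
\end{remark}

\begin{lemma}\label{deform}
Let $Y\subset\Phi^{-1}(c^0)$ be an irreducible subvariety which meets $N$, and let $B_Y$ be the closure of its image in $B_{c^0}$. For all $c$ close to $c^0$, the group $\Gal(X(c)/B_c)$ involves $\Gal(Y/B_Y)$.
\end{lemma}
\begin{proof}
Let $Y'\subset Y$ be the dense open set where $\Psi$ is a local biholomorphism and $A_0,A_2$ are regular. Choose a bouquet of loops in $B_Y$ which generates the monodromy, and over which $Y$ is an unramified covering contained in $Y'$. Its preimage is a compact connected graph. Join this graph to $Y\cap N$ by a path in $Y'$.

For $c$ close to $c^0$, we can move the bouquet and the image of the path slightly, so that they lie in $B_c$. Their lifts move with them. They remain a connected set of smooth points of $\Phi^{-1}(c)$ meeting $N$, so they lie in $X(c)$. After a further small perturbation, $X(c)$ is an unramified covering over the bouquet. The loops then preserve a subset of its sheets, and permute it as they permuted the sheets of $Y$.
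\end{proof}

\section{Toda varieties}

\subsection{Reduction to the Toda lattice}
Choose a Cartan subalgebra $\h\ni\sigma_1$ and Chevalley generators $e_i,f_i$ such that $\sigma_2+i\sigma_3=f=\sum f_i$. For $P\in\h$ and $s\in\cx^r$ put $L(P,s)=f+P+\sum s_ie_i$. For $\lambda\in\h$ define
\[
Y_\lambda=\{(P,s);\ \chi(L(P,s))=\chi(\lambda)\}.
\]
If $P$ has weight $1$ and $s$ has weight $2$, then $\chi_j(L)$ is homogeneous of weight $d_j$ and equals $\chi_j(P)$ at $s=0$. Hence $Y_\lambda$ is finite over $\cx^r$, and each of its components has dimension $r$.

We embed $Y_\lambda$ in $\g^3$ by
\[
A(\zeta)=f+P\zeta+\sum s_ie_i\,\zeta^2 .
\]
For $\zeta\neq0$ this element is conjugate to $\zeta L(P,s)$, so $\Phi(A)=\chi(\lambda\zeta)$. The principal triple $\sigma$ is a point of $Y_0$.

\subsection{Kostant's parametrisation}
We recall the description of $Y_0$ given in \cite{Ko3}. Let $G^\cx$ be simply connected, with maximal torus $H$, maximal unipotent subgroups $N_\pm$, and a representative $w_0$ of the longest element of the Weyl group. The centraliser of $f$ is the product of the centre and a unipotent group $U\simeq\cx^r$.

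Suppose that $L\in Y_0$ and all $s_i\neq0$. Kostant's slice theorem \cite{Ko2}, applied to both Borel subalgebras, gives unique $n_\pm\in N_\pm$ with
\[
L=\Ad(n_+)f=\Ad(n_-)\sum s_ie_i .
\]
Write $\sum s_ie_i=\Ad(tw_0)f$ with $t\in H$, so that $s_i$ is a constant multiple of $\alpha_i(t)$. There is exactly one such $t$ for which $u=n_+^{-1}n_-tw_0$ lies in $U$. Conversely, every $u\in U\cap N_+N_-Hw_0$ arises in this way. So a dense open subset of $Y_0$ is isomorphic to an open subset of $U$, and $Y_0$ is irreducible.

Let $\Delta_j(u)$ be the matrix coefficient of $u$ between the highest and the lowest weight vectors of the $j$-th fundamental representation. Up to constants, the $\Delta_j(u)$ are the inverses of the fundamental characters of $t$. Hence the $s_i$ are Laurent monomials in the $\Delta_j$. We write $\sG(\g)$ for the Galois group of
\[
\delta=(\Delta_1,\dots,\Delta_r):U\longrightarrow\cx^r .
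\]
Since $\cx(s)\subset\cx(\Delta)\subset\cx(U)$, the group $\Gal(Y_0/\cx^r)$ involves $\sG(\g)$.

\begin{proposition}\label{reduction}
Let $\mathfrak l$ be the simple Lie algebra given by a connected subdiagram of the Dynkin diagram of $\g$. Then $\Gamma(\tau)$ involves $\sG(\mathfrak l)$ for every $\tau$.
\end{proposition}
\begin{proof}
By Proposition \ref{component}, $\Gamma(\tau)=\Gal(X(c)/B_c)$ with $c=c_{\epsilon\tau}$ arbitrarily close to $0$. By Lemma \ref{deform}, it involves $\Gal(Y_0/\cx^r)$.

Now take $P\in\h\cap\mathfrak l$, and $s_i=0$ outside the subdiagram. Then $L$ differs from the corresponding element of $\mathfrak l$ by an element of the nilradical of a parabolic subalgebra, so the two have the same invariants. Thus $Y_0$ contains the analogous variety for $\mathfrak l$, and Lemma \ref{restrict} applies.
\end{proof}

\section{Toeplitz minors}

For $\g=\mathfrak{sl}(k,\cx)$, the element $f$ is a single Jordan block $E$. The group $U$ is the group $H_k$ of series $h=1+h_1E+\dots+h_{k-1}E^{k-1}$ modulo $E^k$. Up to signs,
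\begin{equation}\label{minors}
\Delta_j=\det\bigl(h_{k-j+b-a}\bigr)_{a,b=1}^j,\qquad j=1,\dots,k-1 .
\end{equation}
This is the Schur function of the rectangle with $j$ rows and $k-j$ columns, and it has weight $j(k-j)$ if $h_i$ has weight $i$. We write $\delta_k$ for $\delta$, and $\Delta_j^{(k)}$ for $\Delta_j$ when $k$ needs to be shown.

If $h_{k-1}=\dots=h_{k-j+1}=0$, then $\Delta_j=h_{k-j}^j$. So $\delta_k^{-1}(0)$ is a point, and $\delta_k$ is finite, of degree $\prod j(k-j)/\prod i=(k-1)!$.

We use two involutions of $H_k$. The {\em duality} $h(E)\mapsto1/h(-E)$ fixes $h_1$ and exchanges $\Delta_j$ with $\Delta_{k-j}$. The involution $\iota:h(E)\mapsto h(-E)$ multiplies $\Delta_j$ by $(-1)^{j(k-j)}$. For odd $k$ it therefore acts on a generic fibre $\Omega$ of $\delta_k$, without fixed points.

For even $k$, let $\sA_k=\Alt(\Omega)$. For odd $k$, let $\sA_k$ be the commutator subgroup of the centraliser of $\iota$ in the symmetric group of $\Omega$. It is an extension of $\Alt(\Omega/\iota)$ by the {\em even sign changes}, that is, the permutations which act as $\iota$ on an even number of $\iota$-orbits and fix the other points. For $k\geq4$, the group $\sA_k$ is perfect and its only simple quotient is $\Alt(n_k)$.

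\begin{theorem}\label{toeplitz}
For $k\geq4$, the monodromy group of $\delta_k$ contains $\sA_k$.
\end{theorem}

The proof is by induction on $k$ and occupies this section.

\subsection{The case $k=4$}
\begin{lemma}\label{four}
The monodromy group of $\delta_4$ is $S_6$, and the local monodromy around every component of its branch divisor is a transposition.
\end{lemma}
\begin{proof}
Put $x=h_1$. We have $\Delta_1=h_3$, $\Delta_2=h_2^2-xh_3$ and $\Delta_3=x^3-2xh_2+h_3$. Hence $h_2=(x^3+\Delta_1-\Delta_3)/2x$, and $x$ generates the extension. It satisfies
\begin{equation}\label{sextic}
x^6-2(\Delta_1+\Delta_3)x^3-4\Delta_2x^2+(\Delta_1-\Delta_3)^2=0 .
\end{equation}

For generic $(a,b)$, the polynomial $x^6+ax^3+bx^2$ has five simple critical points with distinct critical values. Indeed, for $a=1$ and small $b\neq0$, these values are $0$, then $4b^3/27+O(b^4)$, and $-1/4+b\xi^2+O(b^2)$ for the three roots of $\xi^3=-1/2$.

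Up to a constant, the discriminant of \eqref{sextic} is monic in $\Delta_1-\Delta_3$. So each of its components dominates the plane of the other two coefficients, and the local monodromy around it is a transposition or is trivial. The base is simply connected, so these elements generate the monodromy group. A transitive group generated by transpositions is the symmetric group.
\end{proof}

\subsection{Near a coordinate axis}
On the open set where $h_{k-2}\neq0$, write $h=u(\epsilon E)/(1-xE)$, with $x=h_{k-1}/h_{k-2}$ and $u$ a polynomial of degree at most $k-2$, viewed as a point of $H_{k-1}$. The branching rule for Schur functions \cite[I.5]{Mac} gives
\begin{equation}\label{branch}
\Delta_j^{(k)}(h)=\epsilon^{(j-1)(k-j)}\Bigl(x^{k-j}\Delta_{j-1}^{(k-1)}(u)+O(\epsilon)\Bigr),
\end{equation}
where $\Delta_0=1$. Consider the base points
\begin{equation}\label{base}
\Delta_1=1,\qquad \Delta_j=\epsilon^{(j-1)(k-j)}d_{j-1}\quad(2\leq j\leq k-1),
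\end{equation}
with $d\in\cx^{k-2}$. As $\epsilon\to0$, the equations of the fibre become
\begin{equation}\label{limit}
x^{k-1}=1,\qquad \Delta_i^{(k-1)}(u)=x^id_i\quad(1\leq i\leq k-2).
\end{equation}
For generic $d$ they have $(k-1)\cdot(k-2)!$ simple solutions. These persist for small $\epsilon$ and account for the whole fibre. This has two consequences.

First, the fibre splits into {\em clusters} $C_x$, indexed by $x^{k-1}=1$. The cluster $C_x$ consists of the points close to $1/(1-xE)$, and it is identified with a fibre of $\delta_{k-1}$. Since $\delta_k$ is an open map, the preimage of the first axis is exactly the curve $h=1/(1-xE)$, on which $\Delta_1=h_1^{k-1}$. By duality, the preimage of the last axis is the curve $h=1+yE$, on which $\Delta_{k-1}=h_1^{k-1}$. Near that axis we have clusters $C'_y$.

Second, by moving $d$ along finitely many loops, we see that the monodromy group of $\delta_k$ contains the monodromy group $K$ of the disconnected covering \eqref{limit}.

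\begin{lemma}\label{independent}
Let $n=k-1\geq4$, and assume Theorem \ref{toeplitz} for $n$. If $n$ is odd, then $K$ contains $\prod_x\sA_n$, with one factor acting on each $C_x$. If $n$ is even, then $K$ contains the product of the groups $\Alt(C_x)$ over the pairs $\pm x$, each acting diagonally on $C_x$ and $C_{-x}=\iota C_x$.
\end{lemma}
\begin{proof}
For even $n$, the involution $\iota$ identifies the coverings \eqref{limit} for $x$ and $-x$, and we keep one from each pair. The commutator subgroup $K'$ of $K$ lies in $\prod\sA_n$ and maps onto every factor. The factors are perfect, so it is enough to show that $K'$ maps onto every pair of factors \cite[Lemma 3.3]{Rib}.

Suppose this fails for $x$ and $x'$. By Goursat's lemma, the image of $K'$ in $\Alt(n_n)\times\Alt(n_n)$ is the graph of an automorphism. The image of $K$ in $S_{n_n}\times S_{n_n}$ normalises this graph, so it lies in the graph of the corresponding automorphism of $S_{n_n}$. That automorphism is inner. This is automatic unless $n=4$, and in that case it takes a transposition to a transposition by Lemma \ref{four}. Therefore the coverings for $x$ and $x'$ are isomorphic, after division by $\iota$ if $n$ is odd.

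Put $\nu=x'/x$. We obtain an automorphism $\phi$ of $H_n$, or of $H_n/\iota$ for odd $n$, with $\phi^*\Delta_i=\nu^i\Delta_i$. In the second case $\phi$ lifts to $H_n$, because the fixed locus of $\iota$ has codimension at least two and its complement is simply connected.

The map $\phi^*$ commutes with the Euler derivation on $\cx(\Delta)$, and hence on the algebraic extension $\cx(H_n)$. So it preserves weights, and $\phi^*h_1=ch_1$ for a constant $c$. Restricting to the preimage of the first axis gives $c^{n-1}=\nu$. Restricting to that of the last axis gives $c^{n-1}=\nu^{n-1}=\nu^{-1}$. Thus $x'=\pm x$, which is a contradiction.
\end{proof}

By duality, the same statement holds for the clusters $C'_y$. For even $k$, we write $\iota_x$ for the involution of $C_x$ induced by $u\mapsto\iota u$, and $\iota'_y$ for its analogue on $C'_y$.

\subsection{Comparing the two axes}
\begin{lemma}\label{overlap}
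Let $k\geq5$. There is a path from a base point near the first axis to one near the last axis which identifies the fibres so that:
\begin{itemize}
\item[(1)] each cluster of either family meets all but one of the clusters of the other family;
\item[(2)] each non-empty intersection $I=C_x\cap C'_y$ has $(k-3)!$ points;
\item[(3)] if $k$ is even, then $\iota_xI$ and $\iota'_yI$ are disjoint from $I$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $h=(1+yE)\,v(\epsilon E)/(1-xE)$, with $v$ a polynomial of degree at most $k-3$, viewed as a point of $H_{k-2}$. When $xy(x+y)\neq0$, the data $(x,y,v)$ are local coordinates near $v=1$. In the branching rule for $(1+yE)/(1-xE)$, only skew shapes without a $2\times2$ block contribute. The largest such shape in our rectangle is the union of the last row and the last column. Hence
\[
\Delta^{(k)}_j=\epsilon^{(j-1)(k-j-1)}\Bigl(x^{k-j-1}y^{j-1}(x+y)\,\Delta_{j-1}^{(k-2)}(v)+O(\epsilon)\Bigr),
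\]
where $\Delta^{(k-2)}_0=\Delta^{(k-2)}_{k-2}=1$. In particular, $\delta_k$ maps $h_{x,y}=(1+yE)/(1-xE)$ to
\[
\bigl(x^{k-2}(x+y),\,0,\dots,0,\,y^{k-2}(x+y)\bigr),
\]
and its local degree there is at least $(k-3)!$.

Consider the ray $(1,0,\dots,0,\rho e^{i\varphi})$, $0<\rho<\infty$, for a generic $\varphi$. Over each of its points lie $(k-1)(k-2)$ points $h_{x,y}$, given by $y=zx$ and
\[
z=\rho^{1/(k-2)}e^{i\theta_a},\qquad \theta_a=\frac{\varphi+2\pi a}{k-2}\in(-\pi,\pi),\qquad x=e^{2\pi ib/(k-1)}(1+z)^{-1/(k-1)} .
\]
Here $a$ runs over $k-2$ consecutive integers, $b$ is taken modulo $k-1$, and we use the principal branch. By the degree count, these points form the whole fibre and each has local degree $(k-3)!$. Choose a path outside the branch locus which stays close to a long segment of the ray. Along it, the fibre splits into sets $I_{a,b}$ of $(k-3)!$ points.

As $\rho\to0$, we have $x\to e^{2\pi ib/(k-1)}$ and $y\to0$. As $\rho\to\infty$, we have $x/y\to0$ and $\arg y\to(\varphi+2\pi(a+b))/(k-1)$. So $I_{a,b}$ lies in the cluster of the first family labelled by $b$, and in the cluster of the second family labelled by $a+b$. This proves (1) and (2).

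For (3), start the path at a point \eqref{base}, with $d$ generic and close to $(0,\dots,0,e^{i\varphi})$, and with $\epsilon$ small. Inside $C_x$, the sets $I_{a,b}$ then consist of the points for which $u$ is close to $1+y'E$, where $y'^{\,k-2}=x^{k-2}e^{i\varphi}$. The involution $\iota_x$ replaces $y'$ with $-y'$. The other end of the path is treated by duality.
\end{proof}

\subsection{Proof of Theorem \ref{toeplitz}}
The case $k=4$ is Lemma \ref{four}. Let $k\geq5$. By Lemma \ref{overlap}(1), the intersection graph of the clusters is connected.

Suppose first that $k$ is odd. Let $Q\subset\sA_k$ be the group generated by the diagonal groups of Lemma \ref{independent}, for both families. Alternating groups on two overlapping sets, each with at least three points, generate the alternating group of their union. Hence $Q$ induces $\Alt(\Omega/\iota)$.

Fix $x$, and choose $y$ such that $C'_y$ meets both $C_x$ and $C_{-x}$. Take distinct $p,q\in C_x\cap C'_y$, and $w\in C_{-x}\cap C'_y$. Then $Q$ contains
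\[
(p\ q\ w)(\iota p\ \iota q\ \iota w)\quad\text{and}\quad(p\ q\ \iota w)(\iota p\ \iota q\ w),
\]
the first from $C'_y$ and the second from $C_x$. Their quotient changes the signs of exactly two $\iota$-orbits. Its conjugates generate all even sign changes, so $Q=\sA_k$.

Suppose now that $k$ is even. For each cluster, the monodromy group contains a copy of $\sA_{k-1}$ which is transitive on the cluster and fixes all other points. We show that the monodromy group is primitive. Let $Z$ be a block with at least two points, and let $p\in Z\cap C_x\cap C'_y$. If $Z\subset C_x$, then $Z$ is a block for $\sA_{k-1}$, so it is $\{p,\iota_xp\}$ or $C_x$. By Lemma \ref{overlap}, neither set lies in $C'_y$. So $Z$ meets some cluster without being contained in it.

Whenever this happens, the group of that cluster fixes a point of $Z$ and therefore preserves $Z$. So $Z$ contains the cluster. It then contains, for the same reason, every cluster which meets this one. By connectedness, $Z=\Omega$.

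Finally, let $I=C_x\cap C'_y$ and $p\in I$. Choose $q\in C_x\setminus(I\cup\iota_xI)$ and $q'\in C'_y\setminus(I\cup\iota'_yI)$. The monodromy group contains
\[
(p\ \iota_xp)(q\ \iota_xq)\quad\text{and}\quad(p\ \iota'_yp)(q'\ \iota'_yq').
\]
Their supports meet only in $p$, so their commutator is a $3$-cycle. By Jordan's theorem \cite[Theorem 3.3A]{DM}, a primitive group containing a $3$-cycle contains the alternating group.\hfill$\Box$

\section{Three more Lie algebras}

In the standard representations of $\mathfrak{sp}(6,\cx)$, $\mathfrak{so}(7,\cx)$ and $G_2$, the element $f$ is again a single Jordan block $E$, of size $k=6,7,7$ respectively. In the first two cases $U=\{h\in H_k;\ h(E)h(-E)=1\}$. In the third, $U=\{\exp(tE+t'E^5)\}$. Up to constants, the $\Delta_j$ are the minors \eqref{minors}, except that for $\mathfrak{so}(7,\cx)$ the third minor is $\Delta_3^2$.

We use the fact that a transitive group of degree six containing a $5$-cycle involves $\Alt(5)$. Indeed, it is doubly transitive, so it contains $PSL(2,5)\simeq\Alt(5)$ or $\Alt(6)$ \cite{DM}.

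\begin{proposition}\label{small}
For $\g$ of type $B_3$, $C_3$ or $G_2$, the group $\sG(\g)$ involves $\Alt(5)$.
\end{proposition}
\begin{proof}
In each case we express a monomial $F=\Delta_1^m/\Delta_2^l$, with $m$ and $l$ coprime, as a rational function of one variable $w$. The field $\cx(\Delta_1,\Delta_2)$ is purely transcendental over $\cx(F)$. So the Galois group of $w$ over it is the monodromy group of this rational function. We ignore constant factors.

For $G_2$, put $w=120t'/t^5$. Then $\Delta_1=t^6(1+6w)$ and $\Delta_2=t^{10}(6w^2-18w+1)$, so
\[
\Delta_1^5/\Delta_2^3=(1+6w)^5/(6w^2-18w+1)^3 .
\]
This function has degree six,. and its monodromy around $0$ is a $5$-cycle.

In the other two cases, $\delta$ is finite. Indeed, $\delta(h)=0$ forces the last three coefficients of $h$ to vanish, and then $h(E)h(-E)=1$ forces $h=1$. By Lemma \ref{restrict}, we may restrict to the surface
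\[
h=\frac{(1+xE)(1+yE)}{(1-xE)(1-yE)},\qquad h_n=2(x+y)\frac{x^n-y^n}{x-y}\quad(n\geq1).
\]
On it $\Delta_3=0$, $\Delta_1=h_{k-1}$ and $\Delta_2=4(x+y)^2(xy)^{k-3}$. Put $w=(x+y)^2/xy$, which is rational in $h_1$ and $h_3$.

For $C_3$ we get $\Delta_1^8/\Delta_2^5=(w^2-3w+1)^8/w$, of degree $16$. The monodromy around $\infty$ is a $15$-cycle, so the group is doubly transitive. The critical points other than zeros and poles are the roots of $15w^2-21w-1$. They are real and of opposite signs, and so are their critical values. Hence the group contains a transposition and equals $S_{16}$.

For $B_3$ we get $\Delta_1^5/\Delta_2^3=w^2(w-1)^5(w-3)^5$, of degree $12$. The monodromy $\gamma$ around $0$ has cycle type $(2,5,5)$, so $\gamma^5$ is a transposition. The transpositions in the group generate a product of symmetric groups on blocks of a common size $b\geq2$. If $b\geq6$, we are done. The sizes $b=3,4$ are impossible, because $\gamma^2$ has order five. If $b=2$, then $\gamma^2$ induces a $5$-cycle on the six blocks.
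\end{proof}

\section{Closed formulae}

\subsection{The Galois groups}
\begin{theorem}\label{main}
Let $\g$ be a simple Lie algebra of rank at least three or of type $G_2$, and let $\tau$ be a regular triple or zero. Then the Galois group $\Gamma(\tau)$ of Kronheimer's metric involves $\Alt(5)$. If the Dynkin diagram of $\g$ contains $A_{k-1}$ with $k\geq4$, then $\Gamma(\tau)$ involves $\Alt(n_k)$.
\end{theorem}
\begin{proof}
A connected Dynkin diagram of rank at least three contains $A_3$, $B_3$ or $C_3$. Combine Proposition \ref{reduction} with Theorem \ref{toeplitz} and Proposition \ref{small}.
\end{proof}

For $\mathfrak{sl}(3,\cx)$ the result depends on the parameters (see Example \ref{three}).

\begin{proposition}\label{sl3}
Let $\g=\mathfrak{sl}(3,\cx)$, and suppose that the eigenvalues of $\tau_1$ are distinct and not in arithmetic progression. Then $\Gamma(\tau)$ involves $S_6$ for all commuting triples $\tau$ close to $(\tau_1,0,0)$.
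\end{proposition}
\begin{proof}
Put $\lambda=2i\tau_1$. Over $s=0$, the fibre of $Y_\lambda$ consists of the six orderings of the eigenvalues $\lambda_a$. Over the $s_1$-axis, the equations are $P_3=\lambda_c$ and $(P_1-P_2)^2+4s_1=(\lambda_a-\lambda_b)^2$. The three branch points are distinct. The monodromy around each of them transposes two orderings which differ in the first two places. The $s_2$-axis gives the same for the last two places. These transpositions generate $S_6$, and in particular $Y_\lambda$ is irreducible.

The map $Y_0\to\cx^2$ is unramified at $\sigma$, so $Y_{\epsilon\lambda}$ meets $N$ for small $\epsilon$. Now apply Lemma \ref{deform} to $Y_{\epsilon\lambda}$, and then Proposition \ref{component}.
\end{proof}

\subsection{Quadratures}
Let $K_0$ be the field of rational functions of a point of $O$ and its conjugate. Call a germ of a function on $O$ {\em $n$-explicit} if it lies in a tower $K_0\subset K_1\subset\dots\subset K_m$ of differential fields of meromorphic germs, where $K_i=K_{i-1}(y)$ and one of the following holds:
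\begin{itemize}
\item[(a)] the first derivatives of $y$ lie in $K_{i-1}$;
\item[(b)] the first logarithmic derivatives of $y$ lie in $K_{i-1}$;
\item[(c)] $y$ is algebraic over $K_{i-1}$, of degree less than $n$.
\end{itemize}
This allows radicals of any order, exponentials, logarithms, integrals of closed $1$-forms, and eigenvalues of matrices of size less than $n$, composed in any order.

\begin{corollary}\label{noformula}
If $\Gamma(\tau)$ involves $\Alt(n)$ with $n\geq5$, then the coefficients of the metric are not all $n$-explicit, and no local K\"ahler potential is $n$-explicit. For $\mathfrak{sl}(k,\cx)$, $k\geq4$, this holds for every $\tau$ with $n=n_k$.
\end{corollary}
\begin{proof}
Otherwise, by Proposition \ref{field}, $\cx(X_\tau)$ lies in some $K_m$. We may replace each step (c) by the adjunction of a splitting field. Let $F$ be the normal closure of $\cx(X_\tau)$ over $K_0$, and put $\Gamma_i=\Gal(FK_i/K_i)\subset\Gamma(\tau)$.

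A transcendental step does not change $\Gamma_i$. An algebraic step of type (a) is trivial, as we see by taking the trace of $y$. One of type (b) is cyclic, as we see by taking the norm. So $\Gamma_i$ is normal in $\Gamma_{i-1}$, and the quotient does not involve $\Alt(n)$.

Let $R$ be the smallest normal subgroup of $\Gamma(\tau)$ whose quotient does not involve $\Alt(n)$. It is non-trivial, and every non-trivial quotient of $R$ involves $\Alt(n)$. Hence $R\subset\Gamma_i$ for all $i$. So $R$ fixes $\cx(X_\tau)$ and, being normal, it fixes $F$. This is a contradiction.
\end{proof}

\subsection{Other orbits}
The metrics of \cite{Kr2,Biq1,Kov} on non-regular orbits are also algebraic \cite{Biq2}. Their Galois groups are defined in the same way, and Proposition \ref{field} and the first part of Corollary \ref{noformula} hold with the same proofs.

\begin{corollary}\label{other}
Let $O$ be a semisimple or nilpotent orbit of $SL(k,\cx)$ whose minimal polynomial has degree $m\geq4$. Give it one of the complete metrics of Kronheimer, Biquard and Kovalev in the first case, and Kronheimer's metric in the second. Then the Galois group of the metric involves $\Alt(n_m)$, and the metric is not $n_m$-explicit.
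\end{corollary}
\begin{proof}
In the semisimple case, choose one common eigenvector of $\tau$ for each eigenvalue of $\tau_2+i\tau_3$. In the nilpotent case, choose a Jordan block of size $m$. Either choice gives an $m\times m$ diagonal block on which the boundary data are regular.

Take a solution of Nahm's equations for this block, and add a fixed solution on the complement. The sum satisfies the boundary conditions for $O$. So $O$ contains a copy $O'$ of a regular orbit of $SL(m,\cx)$, on which $T_1$ is, up to a constant, the moment map of Kronheimer's metric on $O'$.

Since $T_1$ is analytic on $O$, the normalisation of its complexified graph is unramified over $O\times\overline O$ at the real points given by $T_1$. Apply Lemma \ref{restrict} to the part of it corresponding to $O'$, and then Theorem \ref{main}.
\end{proof}

\begin{example}\label{three}
We compare the nilpotent Toda varieties for $k=3$ and $k=4$, ignoring constant factors in the $s_i$. For $k=3$ we have $\Delta_1=h_2$ and $\Delta_2=h_1^2-h_2$, with $s_1=\Delta_2/\Delta_1^2$ and $s_2=\Delta_1/\Delta_2^2$. Therefore
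\[
h_1^2=\frac{s_1^{1/3}+s_2^{1/3}}{(s_1s_2)^{2/3}} ,
\]
and $Y_0$ is solved by square and cube roots. This is consistent with the formula of Kobak and Swann for the regular nilpotent orbit of $SL(3,\cx)$. For $k=4$, the $\Delta_j$ are still radicals of monomials in the $s_i$, but $h_1$ is a root of the sextic \eqref{sextic}, whose Galois group is $S_6$. By Corollary \ref{other}, this sextic already excludes a formula in radicals for every nilpotent orbit of $SL(k,\cx)$ with a Jordan block of size at least four.
\end{example}

\end{document}
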